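\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{theomain}{Theorem}
\renewcommand{\thetheomain}{\Alph{theomain}}
\newtheorem{coromain}[theomain]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Lop}{\mathscr{L}}
\newcommand{\Qop}{\mathscr{Q}}
\newcommand{\Rop}{\mathscr{R}}
\newcommand{\Sop}{\mathscr{S}}
\newcommand{\Cs}{\mathscr{C}}
\newcommand{\Jul}{\mathcal{J}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SG}{SG}
\DeclareMathOperator{\Hol}{Hol}
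\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1: #2.}\ }

\title{A vanishing discount approach to the density of spectral gaps for non-uniformly expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when the H\"older potentials whose transfer operator has a spectral gap are dense. Kloeckner proved density in all weaker H\"older norms for circle maps with one neutral point, using ``flat'' potentials. We prove it for every irreducible transition kernel on a compact metric space that does not dilate distances, as soon as one potential has a gap. The dimension and the neutral set are arbitrary, and flatness is replaced by a necessary and sufficient condition.

We then characterize the exact $C^1$ coverings of closed manifolds for which density holds in the uniform norm, and the $C^1$ circle coverings for which it holds in H\"older norms. Counterexamples show that no unbounded rate of dilation can be allowed in the first result, and that uniform density does not imply H\"older density in dimension two.
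\end{abstract}

\section{Introduction}

A spectral gap for a transfer operator yields exponential decay of correlations, limit theorems and analyticity of the pressure. When the map is uniformly expanding, every H\"older potential provides one. A single neutral fixed point can destroy this property, and one then wants to know how many potentials keep their gap.

Kloeckner \cite{Klo} approached this question by coupling backward orbits. Under a contraction assumption on the coupling, he obtained a spectral gap for every \emph{flat} potential, that is, one whose Birkhoff sums along coupled orbits stay uniformly close. His main application \cite[Theorem C]{Klo} concerns circle coverings that expand away from one neutral fixed point: the $\alpha$-H\"older potentials with a spectral gap are dense in the $\gamma$-H\"older norm for every $\gamma<\alpha$. The approximating potentials are constant near the neutral point. For larger neutral sets flatness is too restrictive; for instance, a flat potential is constant along any segment of fixed points.

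Our aim is to find the range of validity of the density statement. The main tool is a perturbation of the potential, given by a discounted version of the eigenfunction equation, which requires no knowledge of the neutral set.

Let $(\Omega,d)$ be a compact metric space. For $\alpha\in(0,1]$ we write $\Cs^\alpha$ for the space of $\alpha$-H\"older functions, with norm $\|f\|_\alpha=\|f\|_\infty+\Hol_\alpha(f)$; thus $\Cs^1$ means Lipschitz. Potentials are real-valued. A transition kernel $\mathsf M=(m_x)_{x\in\Omega}$ and a potential $A$ define the transfer operator
\[\Lop_Af(x)=\int e^{A(y)}f(y)\dd m_x(y).\]
For a $k$-to-$1$ covering map $T$, the measure $m_x$ is the uniform distribution on $T^{-1}(x)$. We say that $A$ has a \emph{spectral gap}, and write $A\in\SG_\alpha$, if $A\in\Cs^\alpha$ and there are $\rho>0$, a positive $h\in\Cs^\alpha$, a positive measure $\nu$ and constants $C>0$, $\theta<1$ such that
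\[\Lop_Ah=\rho h,\qquad \|\rho^{-t}\Lop_A^tf-\nu(f)h\|_\alpha\le C\theta^t\|f\|_\alpha\quad\forall f\in\Cs^\alpha,\ \forall t\in\mathbb N.\]
This is the Ruelle-Perron-Frobenius theorem with spectral gap of \cite{Klo}, on the space to which the potential belongs. The set $\SG_\alpha$ is open in $\Cs^\alpha$. Our statements involve the \emph{distortion}
\[D_t(A)=\log\frac{\max\Lop_A^t\one}{\min\Lop_A^t\one}.\]

\subsection{Results for non-dilating kernels}

A kernel is \emph{non-dilating} if there is a Borel family of couplings $\pi_{x,y}$ of $m_x$ and $m_y$ such that $d(x_1,y_1)\le d(x,y)$ for $\pi_{x,y}$-almost all $(x_1,y_1)$. All the applications in \cite{Klo} are of this kind. A kernel is \emph{irreducible} if its Markov chain, started anywhere, visits any given non-empty open set with positive probability.

\begin{theomain}[Spectral gaps without flatness]\label{theo:kernel}
Let $\mathsf M$ be non-dilating, let $\alpha\in(0,1]$, and assume $\SG_\alpha\ne\varnothing$.
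\begin{enumerate}
\item[(i)] A potential $A\in\Cs^\alpha$ has a spectral gap if and only if $\sup_tD_t(A)<\infty$.
\item[(ii)] There are real-analytic diffeomorphisms $\Theta_\eps:\Cs^\alpha\to\SG_\alpha$, $\eps\in(0,1)$, such that $\Hol_\alpha(\Theta_\eps(A)-A)\le\Hol_\alpha(A)$ for all $A$.
\item[(iii)] For $A\in\Cs^\alpha$ the following are equivalent: $D_t(A)=o(t)$; $A$ is a uniform limit of elements of $\SG_\alpha$; $\|\Theta_\eps(A)-A\|_\gamma\to0$ as $\eps\to0$ for every $\gamma\in(0,\alpha)$.
\item[(iv)] If $\mathsf M$ is irreducible, these conditions hold for every $A\in\Cs^\alpha$.
\end{enumerate}
\end{theomain}

Flat potentials have bounded distortion, so (i) gives them a gap with no loss of H\"older exponent.

Following \cite[Section 5.1]{Klo}, a non-dilating coupling is \emph{contracting with positive probability} if, for some $\lambda,p\in(0,1)$ and all $x,y$, the event $d(x_1,y_1)\le\lambda d(x,y)$ has $\pi_{x,y}$-measure at least $p$. This includes the weakly contracting kernels of \cite[Section 5.2]{Klo}.

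\begin{coromain}[Density for an arbitrary neutral set]\label{coro:dense}
Let $\mathsf M$ be irreducible, non-dilating and contracting with positive probability. For all $0<\gamma<\alpha\le1$, the set $\SG_\alpha$ is dense in $\Cs^\alpha$ for the $\gamma$-H\"older norm. For $\alpha<1$, it meets the closure of $\Cs^1$ in $\Cs^\alpha$ in an open and dense subset.
\end{coromain}

\subsection{Results for differentiable maps}

We now drop the non-dilation hypothesis. Let $T$ be a $C^1$ local diffeomorphism of a closed connected Riemannian manifold $\Omega$, and put
\[\Delta_t(y)=\|(D_yT^t)^{-1}\|.\]
The \emph{Julia set} $\Jul$ consists of the points $x$ such that every neighborhood $U$ of $x$ satisfies $T^tU=\Omega$ for some $t$. The map is \emph{exact} if $\Jul=\Omega$. A point of period $p$ is \emph{repelling} if all eigenvalues of the derivative of $T^p$ at this point have modulus greater than $1$.

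\begin{theomain}[Uniform density in any dimension]\label{theo:uniform}
Let $T$ be exact and $\alpha\in(0,1]$. Then $\SG_\alpha$ is uniformly dense among continuous potentials if and only if the following three conditions hold:
\begin{enumerate}
\item[(a)] $T$ has a repelling periodic point;
\item[(b)] $\lim\frac1t\log\max\Delta_t\le0$;
\item[(c)] $D_t(A)=o(t)$ for every continuous $A$.
\end{enumerate}
\end{theomain}

Condition (b) says that there is no negative Lyapunov exponent. Condition (c) is topological; it holds for instance when $T$ is conjugate to an expanding map.

\begin{coromain}[A dichotomy under bounded dilation]\label{coro:bounded}
Let $T$ be exact with $\sup_t\max\Delta_t<\infty$, and let $\alpha\in(0,1]$. If $T$ has no repelling periodic point, then $\SG_\alpha$ is empty. Otherwise $\SG_\alpha$ is dense in $\Cs^\alpha$ for the $\gamma$-H\"older norm, for every $\gamma<\alpha$.
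\end{coromain}

This applies to non-expansive maps for which flat potentials are not even uniformly dense (Remark \ref{rema:segment}). On the circle $\TT=\mathbb R/\mathbb Z$ the answer needs no hypothesis.

\begin{theomain}[Classification on the circle]\label{theo:circle}
Let $T$ be a non-invertible $C^1$ local diffeomorphism of $\TT$ and let $0<\gamma<\alpha\le1$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\SG_\alpha$ is dense in $\Cs^\alpha$ for the uniform norm;
\item[(ii)] $\SG_\alpha$ is dense in $\Cs^\alpha$ for the $\gamma$-H\"older norm;
\item[(iii)] every periodic point of $T$ belongs to $\Jul$.
\end{enumerate}
In particular they hold whenever $T$ is transitive.
\end{theomain}

\subsection{Results of optimality}

The endpoint $\gamma=\alpha$ can be settled in the setting of \cite[Theorem C]{Klo}. Let $T$ be an orientation-preserving covering of $\TT$ of degree $k\ge2$ fixing $0$. Assume that for each $r>0$ it multiplies the length of every arc avoiding $(-r,r)$ by at least some $\lambda(r)>1$. Let $g$ be the inverse branch fixing $0$, fix a small $r_0>0$, and put $\xi_j^\pm=|g^j(\pm r_0)|$.

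\begin{theomain}[The endpoint for one neutral point]\label{theo:endpoint}
Let $\alpha\in(0,1]$. If
\begin{equation}\label{eq:star}
\sum_\pm\sum_{n\ge1}\exp\Big(-s\sum_{j=1}^n(\xi_j^\pm)^\alpha\Big)=\infty\qquad\forall s>0,
\end{equation}
then $\SG_\alpha=\Cs^\alpha$. Otherwise there is $s_0$ such that, for all $s>s_0$, no $B$ with $\Hol_\alpha(B+s\,d(\cdot,0)^\alpha)\le s-s_0$ belongs to $\SG_\alpha$.
\end{theomain}

If $T(x)=x+x|x|^q$ near $0$, condition \eqref{eq:star} fails for $\alpha\le q$. So one cannot take $\gamma=\alpha$ above, and the constant $1$ in Theorem \ref{theo:kernel}(ii) is optimal.

The maps $T_q$ and $T_{q\log}$ of \cite{Klo} are neutral only to the right of $0$, and have $\xi_j^-=2^{-j}r_0$. For them \eqref{eq:star} always holds, so the conclusions of \cite[Theorems A and B]{Klo} are valid for every $A\in\Cs^\alpha(\TT)$ and every $q$. (The geometric potential is not a counterexample, as it is discontinuous on the circle.)

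One may hope that bounded dilation can be relaxed, that (c) follows from (a) and (b), or that uniform density implies H\"older density. All three statements are false.

\begin{theomain}[Counterexamples]\label{theo:counter}
Let $\alpha\in(0,1]$.
\begin{enumerate}
\item[(i)] For any sequence $b_t\ge2$ tending to infinity, there is an irreducible kernel with a Markovian coupling satisfying $d(x_t,y_t)\le b_t\,d(x,y)$, for which $0\in\SG_\alpha$ but $\SG_\alpha$ is not uniformly dense.
\item[(ii)] There is an exact $C^\infty$ local diffeomorphism of $\TT^2$ with a repelling fixed point and $\max\Delta_t=O(t)$, for which $\SG_\alpha$ is not uniformly dense.
\item[(iii)] There is an exact $C^2$ local diffeomorphism of $\TT^2$ for which $\SG_\alpha$ is uniformly dense, but is not dense in $\Cs^\alpha$ for any $\gamma$-H\"older norm, $0<\gamma<\alpha$.
\end{enumerate}
\end{theomain}

We do not obtain a necessary and sufficient condition for H\"older density when the dimension is at least two and the dilation is unbounded. Nor do we improve the polynomial decay rates of \cite{Klo} for non-H\"older potentials.

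\subsection{Earlier works}

The closest results are those of Bomfim and Fernandes \cite{BF}, for transitive $C^1$ circle maps with break points, and of Bomfim and Carneiro \cite{BC}, for a class of positively expansive local diffeomorphisms. Both prove density in the \emph{uniform} topology. Question B of \cite{BF} asks in general whether the gap holds for a dense set of regular potentials. Compared to these works we need no expansivity, we reach H\"older norms, and we obtain necessary and sufficient conditions. For countable Markov shifts, density is due to Cyr and Sarig \cite{CS}.

For Pomeau-Manneville interval maps, Li and Rivera-Letelier \cite{LRL} proved a gap above the threshold exponent. Coronel and Rivera-Letelier \cite{CRL} described the phase diagram at or below the threshold, including an open set of potentials without gap. For these maps Theorem \ref{theo:endpoint} is essentially contained in their work and in \cite{CIRL}; we include it to cover general neutral points and to establish optimality. Sufficient conditions for a Ruelle theorem for non-expansive iterated function systems were given by Lau and Ye \cite{LY} and Jiang and Ye \cite{JY}. Coupling criteria for weighted Markov kernels appear in \cite{CSV}.

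The discounted equation was used by Bousch \cite{Bou} at zero temperature, and in \cite{BCLMS,CO} for transfer operators. There, equicontinuity allows one to pass to the limit and find an eigenfunction for the given potential. Here that limit may not exist, and we instead read the discounted solution as an exact eigenfunction for a nearby potential. Lemma \ref{lemm:twisted} is a form of the classical estimates on the essential spectral radius (see \cite{CL}). Section \ref{ssec:bv} uses bounded variation along disjoint arcs, in the tradition of Denjoy and Ma\~n\'e \cite{Man}.

\subsection{Organization}

Section \ref{sec:prelim} gathers standard spectral tools. Section \ref{sec:kernel} deals with kernels and proves Theorem \ref{theo:kernel} and Corollary \ref{coro:dense}. Section \ref{sec:manifold} turns to coverings of manifolds and Section \ref{sec:circle} to circle maps. The counterexamples are in Section \ref{sec:counter}.

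\section{Setting and preliminaries}\label{sec:prelim}

The letters $C,c$ denote positive constants that may change from line to line. All our operators $\Lop_A$ act boundedly on continuous functions and, for $A\in\Cs^\alpha$, on $\Cs^\alpha$.

\subsection{Pressure and distortion}

The sequence $\max\Lop_A^t\one$ is submultiplicative and $\min\Lop_A^t\one$ is supermultiplicative. Hence $P(A)=\lim\frac1t\log\max\Lop_A^t\one$ exists and
\begin{equation}\label{eq:minmax}
\min\Lop_A^t\one\le e^{tP(A)}\le\max\Lop_A^t\one .
\end{equation}

\begin{lemm}\label{lemm:distortion}
If $\Lop_A$ has a positive continuous eigenfunction, its eigenvalue is $e^{P(A)}$ and $D_t(A)$ is bounded. If $A$ is a uniform limit of such potentials, then $D_t(A)=o(t)$.
\end{lemm}

\begin{proof}
Compare $\one$ with multiples of the eigenfunction. For the second claim, use $|D_t(A)-D_t(B)|\le2t\|A-B\|_\infty$.
\end{proof}

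\subsection{From a Doeblin-Fortet inequality to a gap}

Let $A\in\Cs^\alpha$, $\Lop=\Lop_A$ and $\rho=e^{P(A)}$. We say that $A$ satisfies (DF) if there are a seminorm $[\,\cdot\,]$ equivalent to $\Hol_\alpha$, an integer $n\ge1$ and $\theta<1$ such that, for all complex $f\in\Cs^\alpha$,
\begin{equation}\tag{DF}
[\Lop^nf]\le\theta\rho^n[f]+C\|f\|_\infty .
\end{equation}
We use the theorem of Ionescu Tulcea and Marinescu \cite{ITM,Hen} in the following form. If (DF) holds and the powers of $\rho^{-1}\Lop$ are bounded in the uniform norm, then on $\Cs^\alpha$ we have $\rho^{-t}\Lop^t=\sum_j\zeta_j^tE_j+N^t$. Here the $\zeta_j$ are finitely many eigenvalues of modulus $1$, the $E_j$ are finite rank projectors onto their eigenspaces, and $N$ has spectral radius less than $1$.

\begin{lemm}\label{lemm:DF}
Assume (DF). Then $\Lop h=\rho h$ for some non-zero $h\ge0$ in $\Cs^\alpha$, and $h$ is positive if $D_t(A)$ is bounded.

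If $h>0$, put $\Qop f=\Lop(hf)/(\rho h)$. If every $f\in\Cs^\alpha$ with $\Qop f=\zeta f$ and $|\zeta|=1$ is constant, then $A\in\SG_\alpha$.
\end{lemm}

\begin{proof}
Iterating (DF) gives $\|\Lop^t\one\|_\alpha\le e^{o(t)}\rho^t$. So for $\lambda>\rho$ the series $u_\lambda=\sum_{t\ge0}\lambda^{-t-1}\Lop^t\one$ converges in $\Cs^\alpha$. Since
\[\Lop u_\lambda=\lambda u_\lambda-\one\le(\lambda-\|u_\lambda\|_\infty^{-1})u_\lambda,\]
we have $\rho\le\lambda-\|u_\lambda\|_\infty^{-1}$, and $\|u_\lambda\|_\infty\to\infty$ as $\lambda\to\rho$. The functions $h_\lambda=u_\lambda/\|u_\lambda\|_\infty$ thus satisfy $\lambda^nh_\lambda-\Lop^nh_\lambda\to0$ in $\Cs^\alpha$, and (DF) shows that $[h_\lambda]$ stays bounded. Let $h$ be a uniform limit point. If $D_t(A)\le D$ for all $t$, then $h_\lambda\ge e^{-D}$.

If $h>0$, the powers of $\rho^{-1}\Lop$ are bounded in the uniform norm. The last assumption leaves only the eigenvalue $\zeta=1$, with eigenspace $\mathbb Ch$. Therefore $\rho^{-t}\Lop^tf\to\nu(f)h$ exponentially fast, and the functional $\nu$ is positive, hence a measure.
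\end{proof}

\subsection{Covering maps}\label{ssec:covering}

For a $k$-to-$1$ covering map we drop the factor $1/k$, which only adds a constant to $P$. Thus
\[\Lop_A^tf(x)=\sum_{y\in T^{-t}x}e^{A^t(y)}f(y),\qquad A^t=\sum_{j<t}A\circ T^j.\]
By the definition of $\Jul$, every non-empty closed set $K$ with $T^{-1}K\subset K$ contains $\Jul$.

By the Schauder-Tychonoff theorem there is a probability $m$ with $\Lop_A^*m=\lambda m$, and necessarily $0<\lambda\le e^{P(A)}$. If $G$ is a branch of $T^{-t}$ on a Borel set $E$, then
\begin{equation}\label{eq:conformal}
m(GE)=\lambda^{-t}\int_Ee^{A^t\circ G}\dd m .
\end{equation}
In particular the support of $m$ contains $\Jul$.

\begin{lemm}\label{lemm:julia}
Assume $\Jul\ne\varnothing$ and (DF). Either the function $h$ of Lemma \ref{lemm:DF} vanishes identically on $\Jul$, or $A\in\SG_\alpha$. In particular $A\in\SG_\alpha$ if $T$ is exact.
\end{lemm}

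\begin{proof}
The zero set of $h$ is backward invariant, so it is empty or contains $\Jul$. Suppose $h>0$ and $\Qop f=\zeta f$ with $|\zeta|=1$. If $|f|$ is maximal at $x$, then $f(y)=\zeta^tf(x)$ for all $y\in T^{-t}x$, since $\Qop^t$ is an average with positive weights. Hence $|f|$ is maximal on $\Jul$.

Any neighborhood of $x'\in\Jul$ meets $T^{-t}x$ for all large $t$, so $\zeta^tf(x)\to f(x')$. If $f\neq0$, it follows that $\zeta=1$ and that $f$ is constant on $\Jul$. Now $f-f(x')$ is fixed by $\Qop$, so its modulus is maximal on $\Jul$, where it vanishes. Lemma \ref{lemm:DF} concludes.
\end{proof}

\section{Non-dilating kernels}\label{sec:kernel}

Let $m_x^t$ be the law of the first $t$ steps $\bar x=(x_1,\dots,x_t)$ of the chain started at $x$. Iterating $\pi_{x,y}$ gives a coupling $\Pi_{x,y}^t$ of $m_x^t$ and $m_y^t$ under which $d(x_j,y_j)\le d(x,y)$ for all $j\le t$, almost surely.

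\subsection{The spectral gap criterion}

\begin{proof}[Proof of Theorem \ref{theo:kernel}(i)]
Necessity is Lemma \ref{lemm:distortion}. Assume $D_t(A)\le D$ for all $t$, subtract a constant so that $P(A)=0$, and write $\Lop=\Lop_A$. Fix $A_0\in\SG_\alpha$, with eigendata $\rho_0,h_0$, and let $\Qop_0f=\Lop_{A_0}(h_0f)/(\rho_0h_0)$. Then $\Qop_0\one=\one$ and $\Hol_\alpha(\Qop_0^nf)\le\delta_n\Hol_\alpha(f)$ with $\delta_n\to0$.

\step{1}{a weighted seminorm}
By \eqref{eq:minmax}, the Borel function $u=\liminf_t\Lop^t\one$ satisfies $e^{-D}\le u\le e^D$. Fatou's lemma gives $\Lop u\le u$. The seminorm
\[[f]=\sup_{x\ne y}\frac{|f(x)-f(y)|}{u(x)\,d(x,y)^\alpha}\]
is equivalent to $\Hol_\alpha$.

\step{2}{splitting off a multiple of $\Qop_0^n$}
Fix $n$ with $\delta_ne^D\le e^{-D}/2$. Both $\Lop^n$ and $\Qop_0^n$ have the form
\[f\mapsto\int w(x,\bar x)f(x_n)\dd m_x^n(\bar x)\]
with a positive $\alpha$-H\"older weight $w$ on $\Omega^{n+1}$. So for some $c\in(0,1)$, the operator $\Rop=\Lop^n-c\Qop_0^n$ has the same form with a non-negative H\"older weight $w$. Using the coupling,
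\begin{align*}
|\Rop f(x)-\Rop f(y)|&\le\int w(x,\bar x)\,|f(x_n)-f(y_n)|\dd\Pi^n_{x,y}+C\|f\|_\infty d(x,y)^\alpha\\
&\le\big([f]\,\Rop u(x)+C\|f\|_\infty\big)\,d(x,y)^\alpha .
\end{align*}
Moreover $\Rop u\le u-ce^{-D}$ and $\Hol_\alpha(\Qop_0^nf)\le\frac12e^{-D}[f]$. Adding the two parts and dividing by $u(x)$, we get
\[[\Lop^nf]\le\big(1-\tfrac c2e^{-2D}\big)[f]+C\|f\|_\infty .\]
This is (DF), so Lemma \ref{lemm:DF} provides a positive eigenfunction and an operator $\Qop$.

\step{3}{peripheral eigenfunctions}
As in Step 2, for every $n$ there is $c_n\in(0,1)$ such that $\Qop^n-c_n\Qop_0^n$ is a positive operator. It maps $\one$ to $(1-c_n)\one$. Let $\osc f$ be the diameter of the range of $f$. If $\Qop f=\zeta f$ with $|\zeta|=1$, then
\[\osc f=\osc(\Qop^nf)\le(1-c_n)\osc f+c_n\osc(\Qop_0^nf).\]
Hence $\osc f\le\osc(\Qop_0^nf)\to0$, so $f$ is constant and $A\in\SG_\alpha$.
\end{proof}

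\subsection{The discounted equation}

\begin{proof}[Proof of Theorem \ref{theo:kernel}(ii)]
Let $A\in\Cs^\alpha$ and define
\[\Sop V=\log\Lop_A\big(e^{(1-\eps)V}\big).\]
This map is monotone and satisfies $\Sop(V+a)=\Sop V+(1-\eps)a$ for constants $a$. It is therefore a $(1-\eps)$-contraction in the uniform norm. Integrating against $\pi_{x,y}$ gives
\[\Hol_\alpha(\Sop V)\le\Hol_\alpha(A)+(1-\eps)\Hol_\alpha(V).\]
So the unique continuous fixed point $V_\eps$ satisfies
\begin{equation}\label{eq:holV}
\Hol_\alpha(\eps V_\eps)\le\Hol_\alpha(A).
\end{equation}
Fix $o\in\Omega$ and put
\[\Theta_\eps(A)=A-\eps\big(V_\eps-V_\eps(o)\big).\]
The equation $\Sop V_\eps=V_\eps$ says precisely that $e^{V_\eps}$ is an eigenfunction of $\Lop_{\Theta_\eps(A)}$, with eigenvalue $e^{\eps V_\eps(o)}$. By Lemma \ref{lemm:distortion} and (i), $\Theta_\eps(A)\in\SG_\alpha$.

For $B\in\SG_\alpha$, let $h_B$ be the positive eigenfunction with $h_B(o)=1$. If $B=\Theta_\eps(A)$, then $A=B+\eps\log h_B$. Conversely, for this potential $A$ one checks that $\log h_B+P(B)/\eps$ is fixed by $\Sop$, whence $\Theta_\eps(A)=B$. So $\Theta_\eps$ is a bijection onto $\SG_\alpha$.

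Its inverse is analytic, because a simple isolated eigenvalue and its eigenprojector depend analytically on the operator \cite{Kato}. The derivative of $V\mapsto V-\Sop V$ at $V_\eps$ is $\mathrm{Id}-(1-\eps)\Qop$, where $\Qop$ is associated with $\Theta_\eps(A)$ and has spectral radius $1$ on $\Cs^\alpha$. By the implicit function theorem, $\Theta_\eps$ is analytic too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:kernel}(iii)]
By Lemma \ref{lemm:distortion}, it suffices to deduce the third condition from the first. Assume $D_t(A)=o(t)$, write $P=P(A)$, and let $\eta>0$. Choose $t$ with $e^{t(P-\eta)}\le\Lop_A^t\one\le e^{t(P+\eta)}$. The functions
\[g_\pm=\sum_{s=0}^{t-1}e^{-s(P\pm\eta)}\Lop_A^s\one\ge\one\]
satisfy $\Lop_Ag_+\le e^{P+\eta}g_+$ and $\Lop_Ag_-\ge e^{P-\eta}g_-$.

Let $M=\max(V_\eps-\log g_+)$. Then $(1-\eps)V_\eps\le(1-\eps)M+\log g_+$, so
\[V_\eps=\Sop V_\eps\le(1-\eps)M+P+\eta+\log g_+ .\]
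This gives $\eps M\le P+\eta$. In the same way, $\eps\min(V_\eps-\log g_-)\ge P-\eta-\eps\|\log g_-\|_\infty$. As $\eta$ is arbitrary, $\eps V_\eps\to P$ uniformly.

Thus $\phi=\Theta_\eps(A)-A$ tends uniformly to $0$. We conclude by \eqref{eq:holV} and the interpolation inequality
\[\Hol_\gamma(\phi)\le\Hol_\alpha(\phi)^{\gamma/\alpha}(2\|\phi\|_\infty)^{1-\gamma/\alpha}.\qedhere\]
\end{proof}

\subsection{Irreducibility}

Theorem \ref{theo:kernel}(iv) follows from the next lemma, which does not assume $\SG_\alpha\neq\varnothing$.

\begin{lemm}\label{lemm:irreducible}
If $\mathsf M$ is non-dilating and irreducible, then $D_t(A)=o(t)$ for every continuous $A$.
\end{lemm}

\begin{proof}
By uniform approximation we may assume that $A$ is Lipschitz. The coupling then shows that $\log\Lop_A^t\one$ is $t\Hol_1(A)$-Lipschitz.

Fix $r>0$. Since $\Lop_0$ preserves continuity, irreducibility and compactness give $N$ and $c>0$ with this property: for every $x$ and every ball $U$ of radius $r$, there is $s\le N$ with $\Lop_0^s\one_U(x)\ge c$. Center $U$ at a maximum of $\Lop_A^t\one$. Then
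\[e^{N\|A\|_\infty}\Lop_A^t\one(x)\ge\Lop_A^{t+s}\one(x)\ge c\,e^{-N\|A\|_\infty}e^{-tr\Hol_1(A)}\max\Lop_A^t\one .\]
Hence $\limsup D_t(A)/t\le r\Hol_1(A)$, and $r$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:dense}]
We have $\Hol_\alpha(\Lop_0f)\le(1-p+p\lambda^\alpha)\Hol_\alpha(f)$, so $0\in\SG_\alpha$ for every $\alpha$ and Theorem \ref{theo:kernel} applies. If $A$ is Lipschitz and $\alpha<1$, the potentials $\Theta_\eps(A)$ are Lipschitz, converge to $A$ in $\Cs^\alpha$, and have bounded distortion. They belong to $\SG_\alpha$ by Theorem \ref{theo:kernel}(i).
\end{proof}

\section{Coverings of manifolds}\label{sec:manifold}

Here $T$ is a $k$-to-$1$ $C^1$ local diffeomorphism of a closed connected manifold. Note that $\Delta_{t+s}\le\Delta_t\cdot\Delta_s\circ T^t$. For continuous $A$ and $s\ge0$ put
\[Z_t(A,s)=\max_x\sum_{y\in T^{-t}x}e^{A^t(y)}\Delta_t(y)^s,\qquad P(A,s)=\lim\frac1t\log Z_t(A,s).\]
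The limit exists by submultiplicativity and is $1$-Lipschitz in $A$ for the uniform norm. Also $P(A,0)=P(A)$.

\begin{lemm}\label{lemm:twisted}
Let $A\in\Cs^\alpha$. If $P(A,\alpha)<P(A)$, then (DF) holds. If $A\in\SG_\alpha$, then $P(A,\alpha)<P(A)$.
\end{lemm}

\begin{proof}
Fix $t$. When $x$ and $y$ are close enough, their preimages under $T^t$ are paired so that $d(x_i,y_i)\le2\Delta_t(x_i)d(x,y)$. Distant pairs are controlled by $\|f\|_\infty$. Thus
\[\Hol_\alpha(\Lop_A^tf)\le2Z_t(A,\alpha)\Hol_\alpha(f)+C_t\|f\|_\infty,\]
which proves the first claim.

Now let $A\in\SG_\alpha$ and $f=d(\cdot,T^{-t}x)^\alpha$, so that $\|f\|_\alpha\le C$ uniformly in $t$ and $x$. Since $\Lop_A^tf(x)=0$, the gap gives $\nu(f)\le C\theta^t$, and then $\Hol_\alpha(\Lop_A^tf)\le C\rho^t\theta^t$. Letting $y\to x$ in the direction of a unit vector $v$, we obtain
\[\sum_{x_i\in T^{-t}x}e^{A^t(x_i)}\,|(D_{x_i}T^t)^{-1}v|^\alpha\le C\rho^t\theta^t .\]
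Summing over an orthonormal basis yields $Z_t(A,\alpha)\le C\rho^t\theta^t$.
\end{proof}

\subsection{Necessity in Theorem \ref{theo:uniform}}

Assume that $T$ is exact and $\SG_\alpha$ is uniformly dense. Condition (c) is Lemma \ref{lemm:distortion}.

\medskip\noindent\emph{Condition (a).} We only use the existence of some $A\in\SG_\alpha$. Since $\Lop_A^n\one\ge c\rho^n$, Lemma \ref{lemm:twisted} gives $n$ such that every point has a preimage $y$ under $T^n$ with $\Delta_n(y)\le1/4$. By uniform continuity, there is a small $r>0$ such that on every closed ball of radius $r$ some branch of $T^{-n}$ has derivative of norm at most $1/2$.

Fix such a ball $U=\overline B(x,r)$. By composition we get branches of $T^{-jn}$ on $U$ with derivative at most $2^{-j}$. Choose $N$ with $T^NB(x,r/2)=\Omega$, and lift once more by $T^N$. This gives a branch $G$ of $T^{-jn-N}$ on $U$ with $G(x)\in B(x,r/2)$ and $\|DG\|\le2^{-j}\max\Delta_N$. For large $j$ it is a contraction of $U$, and its fixed point is a repelling periodic point.

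\medskip\noindent\emph{Condition (b).} By Lemma \ref{lemm:twisted} and density, $P(A,\alpha)\le P(A)$ for every continuous $A$. Fix $s\ge0$ and let $A_n=\frac sn\log\Delta_n$. For $t=Nn$, the function $e^{A_n^t}$ is the geometric mean of the $n$ products
\[W_i=\prod_{j<N}\Delta_n^s\circ T^{i+jn},\qquad0\le i<n .\]
Submultiplicativity gives $W_i\ge c_n\Delta_t^s$, so $P(A_n,\alpha)\ge P(0,s+\alpha)$. On the other hand $T^{-t}x\subset T^{-t-i}(T^ix)$, so the sum of $W_i$ over $T^{-t}x$ is at most $k^nZ_n(0,s)^N$. Bounding the geometric mean by the arithmetic mean, we get $P(A_n)\le\frac1n\log Z_n(0,s)$.

Letting $n\to\infty$ gives $P(0,s+\alpha)\le P(0,s)$. Hence $P(0,j\alpha)\le\log k$ for all $j$. Since $P(0,s)\ge s\lim\frac1t\log\max\Delta_t$, condition (b) follows.

\subsection{Sufficiency in Theorem \ref{theo:uniform}}

Assume (a), (b), (c), and let $A\in\Cs^\alpha$ and $\eps>0$. We shall reward the orbits that regularly undergo a long contraction.

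By exactness, every point reaches a given neighborhood of the repelling orbit in a fixed number of backward steps, and can then stay near this orbit. So there are $C_0,c_0>0$ such that every point has, for every $j$, a preimage $y$ under $T^j$ with $\Delta_j(y)\le C_0e^{-c_0j}$.

Fix $\kappa\in(0,1/2)$ with $\kappa(P(A)-\min A)\le\eps/8$, and put $\eta=c_0\kappa/24$. By (b), $\Delta_t\le C_1e^{\eta t}$ for all $t$, with $C_1\ge1$. Using (c), choose $N$ so large that $j=\lfloor\kappa N\rfloor$ satisfies
\[j\ge1,\qquad D_{N-j}(A)\le\eps N/8,\qquad2C_0C_1e^{-c_0j}\le e^{-c_0\kappa N/2}.\]
Let $E=\{\Delta_j\le C_0e^{-c_0j}\}$ and $E'=\{\Delta_j<2C_0e^{-c_0j}\}$. Take a Lipschitz function $0\le\phi\le1$ equal to $1$ on $\bigcup_{i<N}T^{-i}E$ and to $0$ outside $\bigcup_{i<N}T^{-i}E'$. Put $B=A+\eps\phi$.

\step{1}{lower bound on $P(B)$}
Consider backward orbits made of blocks of length $N$, in each of which the first $j$ steps lead into $E$ and the other steps are arbitrary. Along them $\phi=1$, except at fewer than $j$ times. By \eqref{eq:minmax}, each block has total $A$-weight at least
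\[\exp\big(j\min A+(N-j)P(A)-D_{N-j}(A)\big).\]
Therefore $P(B)\ge P(A)+3\eps/4$.

\step{2}{upper bound on $P(B,\alpha)$}
We split the sum defining $Z_t(B,\alpha)$. By (b), the preimages $y$ with $\phi^t(y)\le t/2$ contribute at most $e^{t(P(A)+\eps/2)+o(t)}$.

Suppose $\phi^t(y)>t/2$. At least $t/(2N)$ of the intervals $[bN,(b+1)N)$ contain a time $i<t$ with $\phi(T^iy)>0$. For each of them, the orbit visits $E'$ during $[bN,(b+2)N)$. Keeping every third such interval, we find $n\ge t/(6N)-2$ disjoint intervals $[i,i+j)\subset[0,t)$ with $T^iy\in E'$. Hence
\[\Delta_t(y)\le(2C_0e^{-c_0j})^n\,C_1^{n+1}e^{\eta t}\le Ce^{-c_0\kappa t/12+\eta t}=Ce^{-\eta t}.\]
Altogether,
\[P(B,\alpha)\le\max\big(P(A)+\eps/2,\;P(B)-\alpha\eta\big)<P(B).\]
Lemmas \ref{lemm:twisted} and \ref{lemm:julia} give $B\in\SG_\alpha$, and $\|B-A\|_\infty\le\eps$. This proves Theorem \ref{theo:uniform}. \qed

\subsection{Proof of Corollary \ref{coro:bounded}}

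We saw that $\SG_\alpha\neq\varnothing$ implies (a). Conversely, assume (a). For a path, take the supremum of the lengths of all its lifts by all $T^t$, $t\ge0$. Let $d'(x,y)$ be the infimum of this quantity over paths from $x$ to $y$. Then $d'$ is a metric with $d\le d'\le Cd$, so it defines the same H\"older spaces.

Lifting a path by $T$ gives a bijection $T^{-1}x\to T^{-1}y$. There are finitely many bijections, so one of them satisfies $d'(x_i,y_i)\le d'(x,y)$ for all $i$. Choosing the first one in a Borel enumeration shows that the kernel is non-dilating for $d'$. It is irreducible by exactness.

Lemma \ref{lemm:irreducible} now gives (c), and (b) is clear. By Theorem \ref{theo:uniform}, $\SG_\alpha\ne\varnothing$, and Theorem \ref{theo:kernel} concludes. \qed

\section{Circle maps}\label{sec:circle}

\subsection{Reduction to hyperbolic potentials}

Let $T$ be as in Theorem \ref{theo:circle}, with degree $k$, $|k|\ge2$. For a lift $\tilde T$, the uniform limit of $k^{-n}\tilde T^n$ defines a continuous monotone map $H:\TT\to\TT$ of degree one with $H\circ T=kH$. Its fibers are points or closed arcs, and $\Jul$ is the set of points near which $H$ is not constant. So $\Jul$ is closed, non-empty and completely invariant, and it meets each fiber in at most two points.

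A recurrent point outside $\Jul$ is periodic. Indeed, some iterate of $T$ restricts to a homeomorphism of its fiber, and recurrent points of an interval homeomorphism are periodic. In particular $\Jul=\TT$ when $T$ is transitive.

In Theorem \ref{theo:circle}, (ii) clearly implies (i). Suppose that a periodic orbit avoids $\Jul$, and take a continuous $A\ge0$ vanishing on $\Jul$ and equal to $1+\log|k|$ on this orbit. Then $D_t(A)\ge t$, so (i) fails by Lemma \ref{lemm:distortion}.

From now on we assume (iii). Then all invariant measures are carried by $\Jul$, and there are countably many periodic orbits. Put
\[\beta(A)=\max_{\mu\text{ invariant}}\int A\dd\mu=\lim\frac1t\max A^t\le P(A).\]

\begin{lemm}\label{lemm:hyperbolic}
If $A\in\Cs^\alpha$ and $\beta(A)<P(A)$, then $A\in\SG_\alpha$.
\end{lemm}

\begin{proof}
Every ergodic $\mu$ has $\chi(\mu):=\int\log|T'|\dd\mu\ge0$. Otherwise, by uniform continuity of $\log|T'|$, a typical point would have a neighborhood whose images all stay short, and it would not be in $\Jul$. The set $T^{-t}x$ is $(t,\eps_0)$-separated for a fixed $\eps_0$. The variational principle \cite{Wal} and Ruelle's inequality $h(\mu)\le\max(\chi(\mu),0)$ \cite{Rue} then give
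\[P(0,1)\le\sup_{\mu\text{ ergodic}}\big(h(\mu)-\chi(\mu)\big)\le0 .\]
For any numbers $a_y\ge0$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\sum_{y\in T^{-t}x}e^{A^t(y)}a_y^\alpha\le\big(\Lop_A^t\one(x)\big)^{1-\alpha}\,e^{\alpha\max A^t}\Big(\sum_ya_y\Big)^\alpha .
\end{equation}
With $a_y=\Delta_t(y)$ we get $P(A,\alpha)\le(1-\alpha)P(A)+\alpha\beta(A)<P(A)$. So (DF) holds.

By Lemma \ref{lemm:julia}, it remains to exclude that $h$ vanishes on $\Jul$. Suppose it does, and let $x\notin\Jul$. The points $y\in T^{-t}x$ lie in distinct components of $\TT\setminus\Jul$. Their lengths $a_y$ satisfy $\sum a_y\le1$ and $h(y)\le\Hol_\alpha(h)a_y^\alpha$. By \eqref{eq:holder}, $h(x)=\rho^{-t}\Lop_A^th(x)\to0$. Thus $h=0$, a contradiction.
\end{proof}

\subsection{Potentials of bounded variation}\label{ssec:bv}

\begin{prop}\label{prop:bv}
Let $A$ be continuous, of bounded variation, with $\beta(A)=P(A)$. Every ergodic measure $\mu$ with $\int A\dd\mu=\beta(A)$ is carried by a periodic orbit, and $A$ is not locally constant on any neighborhood of this orbit.
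\end{prop}

\begin{proof}
Replacing $(T,A)$ by $(T^2,A+A\circ T)$ and $\mu$ by an ergodic component, we may assume $k\ge2$. Then $H$ is injective on each periodic orbit, because the periodic points of an increasing interval homeomorphism are fixed.

Let $m$ be an eigenprobability as in Section \ref{ssec:covering}. Subtract a constant from $A$ so that its eigenvalue is $1$; then $\int A\dd\mu=P(A)\ge0$. Every arc on which $H$ is not constant has positive $m$-measure.

\step{1}{for each $C>0$, the periodic points $o$ whose minimal period $p$ satisfies $A^p(o)\ge-C$ have bounded periods}
Let $O$ be such an orbit, with $p\ge2$, and put $C_1=C+\Var(A)$. It cuts the circle into arcs $J_o=[o,o^+)$, $o\in O$, of positive measure. Let $g_o$ be the inverse branch on $J_{To}$ sending $To$ to $o$. The interior of its image avoids $O$, so $g_oJ_{To}\subset J_o$. By \eqref{eq:conformal},
\[1\ge r_o:=\frac{m(g_oJ_{To})}{m(J_o)}\ge e^{A(o)-\osc_{J_o}A}\,\frac{m(J_{To})}{m(J_o)} .\]
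Multiplying over $O$ gives $\prod r_o\ge e^{-C_1}$, hence $\sum(1-r_o)\le C_1$.

The complement of $\bigcup_og_oJ_{To}$ contains $k-1$ preimages of every point. Its measure $\sum(1-r_o)m(J_o)$ is thus at least $e^{\min A}$. So some $o\in O$ has $m(J_o)\ge e^{\min A}/C_1$.

For this $o$, let $G:J_o\to J_o$ be the composition of the $p$ branches along $O$. Then $A^p\circ G\ge-C_1$, so
\begin{equation}\label{eq:mass}
m(GE)\ge e^{-C_1}m(E)\qquad\text{for all Borel }E\subset J_o .
\end{equation}
In particular $m(GJ_o)\ge c$, with $c>0$ independent of $O$. The arc $H(GJ_o)$ contains $H(o)$ and has length at most $k^{-p}$.

Suppose that there is a sequence of such orbits with $p\to\infty$. We may assume $H(o)\to a$; put $K=H^{-1}(a)$. Then $m(GJ_o\setminus K)\to0$, because punctured neighborhoods of $a$ decrease to the empty set. For large $p$, the set $E=GJ_o\cap K$ therefore has measure at least $c/2$. By \eqref{eq:mass}, $GE\subset GJ_o$ must also meet $K$. It follows that $k^pa=a$.

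Now $a$ and $H(o)$ are fixed points of multiplication by $k^p$ at distance at most $k^{-p}$. Distinct fixed points are at least $1/(k^p-1)$ apart, so $a=H(o)$. Thus $a$ has minimal period $p$ for infinitely many $p$, which is absurd.

\step{2}{$\mu$ is periodic}
If $H(x)$ is periodic for $\mu$-almost all $x$, then $\mu$ is carried by a countable subset of $\Jul$, hence by a periodic orbit. Assume the contrary.

Call \emph{cylinders} of depth $n\ge1$ the arcs $H^{-1}[jk^{-n},(j+1)k^{-n})$. Two cylinders are nested or disjoint, and $T$ maps each one of depth $n+1$ homeomorphically onto one of depth $n$. Choose $x_*$ such that $H(x_*)$ is not periodic and all cylinders containing $x_*$ have positive $\mu$-measure. Let $J$ be the one of depth $n$, and let $R$ be the first return time to $J$.

By Kac's formula, $\int_JA^{R(x)}(x)\dd\mu=\int A\dd\mu\ge0$. So some $x\in J$ has $A^R(x)\ge0$, where $R=R(x)$. Let $J'\subset J$ be the cylinder of depth $n+R$ containing $x$; then $T^RJ'=J$. The cylinders $T^iJ'$, $0\le i<R$, are disjoint, since $T^iJ'\subset T^jJ'$ with $i<j$ would give a return at time $i+R-j<R$.

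The closure of $J'$ contains a point $o_n$ fixed by $T^R$, and disjointness gives $A^R(o_n)\ge-\Var(A)$. The same bound holds for the sum over the minimal period. As $H(o_n)\to H(x_*)$, which is not periodic, the periods of the $o_n$ are unbounded. This contradicts Step 1.

\step{3}{$A$ is not locally constant near the orbit}
Let $o$ be a point of the orbit and $p$ its period, so that $A^p(o)\ge0$. Since $o\in\Jul$, the map $H$ is non-constant arbitrarily near $o$ on one side, say the right one. Let $G$ be the branch of $T^{-p}$ fixing $o$. For $x$ slightly to the right of $o$ we have $H(o)<H(Gx)<H(x)$, so $m([Gx,x))>0$.

If $A$ were locally constant near the orbit, then for $x$ close enough to $o$, \eqref{eq:conformal} would give each of the disjoint arcs $G^j[Gx,x)$ at least this measure. This is impossible.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{theo:circle}]
Choose $s<\infty$ with $1-1/s\ge\gamma$. The Sobolev space $W^{1,s}(\TT)$ embeds in $\Cs^\gamma$, and its elements have bounded variation. By Proposition \ref{prop:bv}, its closed subset $\{\beta=P\}$ is the union of the countably many closed sets
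\[X_O=\{A:\text{the average of $A$ on $O$ equals }P(A)\},\]
where $O$ runs over the periodic orbits.

No element of $X_O$ is locally constant near $O$, and such functions are dense in $W^{1,s}$. So each $X_O$ has empty interior. By Baire's theorem, $\{\beta<P\}$ is open and dense in $W^{1,s}$, and it therefore contains a dense set of smooth functions. These belong to $\SG_\alpha$ by Lemma \ref{lemm:hyperbolic}. Finally, every $A\in\Cs^\alpha$ is a limit of smooth functions in the $\gamma$-H\"older norm.
\end{proof}

\subsection{One neutral point}

\begin{proof}[Proof of Theorem \ref{theo:endpoint}]
The map does not shorten arcs, and it lengthens arcs of a given size by a definite amount. Hence it is exact. We normalize potentials to vanish at $0$, and write $|x|=d(x,0)$.

Assume \eqref{eq:star} and let $A\in\Cs^\alpha$. If $P(A)\le0$, the eigenvalue in \eqref{eq:conformal} is at most $1$. With $I=(g(r_0),r_0]$ we get
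\[m(g^nI)\ge m(I)\exp\Big(-\Hol_\alpha(A)\sum_{j=1}^n(\xi_j^+)^\alpha\Big),\]
and likewise on the left of $0$. These arcs are disjoint and $m$ has full support, which contradicts \eqref{eq:star}. So $P(A)>0$.

Choose $r$ such that $T$ is injective on $N=(-2r,2r)$ and $\sup_NA<P(A)$. Let $\psi$ be the indicator function of $\TT\setminus N$. The function
\[p(s)=\lim\frac1t\log\sup\Lop^t_{A-s\psi}\one\]
is convex, and $p(0)=P(A)$. Each point has at most one preimage in $N$, so $p(s)\le\log(e^{\sup_NA}+ke^{\max A-s})<P(A)$ for large $s$. By convexity, $p(s)<P(A)$ for all $s>0$.

When $d(x,y)\le r$, pair the preimages of $x$ and $y$ by lifting the short arc between them. Every step at which the preimage of $x$ is outside $N$ divides the distance by at least $\lambda(r)$. With $s=\alpha\log\lambda(r)$ this gives
\[\Hol_\alpha(\Lop_A^tf)\le\sup\big(\Lop^t_{A-s\psi}\one\big)\Hol_\alpha(f)+C_t\|f\|_\infty .\]
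Thus (DF) holds, and $A\in\SG_\alpha$ by Lemma \ref{lemm:julia}.

Now assume that the sum in \eqref{eq:star} is finite for some $s_1$, and denote it by $Z-1$. A potential $B$ as in the statement satisfies $B(x)\le-s_0|x|^\alpha$; we take $s_0\ge s_1$. Let $N=(-r_0,r_0)$, on which $T$ is injective.

A point outside $N$ has, for each $n$, at most one backward orbit $x_1,\dots,x_n$ contained in $N$. It satisfies $|x_j|\ge\xi_j^\pm$ for a fixed sign. So these runs, including the empty one, have total weight at most $Z$. Decomposing backward orbits at their visits outside $N$, we get for $x\notin N$
\[\sum_t\Lop_B^t\one(x)\le Z\sum_{n\ge0}\big(kZe^{-s_0r_0^\alpha}\big)^n<\infty\]
if $s_0$ is large. Since $\Lop_B^t\one(0)\ge1$, the distortion is unbounded and $B\notin\SG_\alpha$.
\end{proof}

\section{Counterexamples}\label{sec:counter}

\subsection{Arbitrarily slow dilation}

We prove Theorem \ref{theo:counter}(i). Choose a concave, non-decreasing and unbounded sequence $\varphi$ with $\varphi(0)=0$, $\varphi(1)<\log2$ and $\varphi(t)\le\log b_t$. On $\Omega=\{0,1\}^{\mathbb N}$ let $d(x,y)=e^{-\varphi(n)}$, where $n\ge0$ is the first index of disagreement. By subadditivity of $\varphi$, the $t$-th power of the shift $S$ is $e^{\varphi(t)}$-Lipschitz.

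Build a sequence $w$ by listing all finite words, each preceded by as many zeros as it has letters. Its orbit is dense, and at most half of the letters in any prefix are ones. Let
\[m_x=\tfrac12(\delta_{Sx}+\delta_w).\]
This kernel is irreducible, and the obvious coupling satisfies $d(x_t,y_t)\le b_td(x,y)$. Also $\Hol_\alpha(\Lop_0f)\le\frac12e^{\alpha\varphi(1)}\Hol_\alpha(f)$, so $0\in\SG_\alpha$.

Let $A(x)$ be twice the first letter of $x$. Every path from $w$ reads a concatenation of prefixes of $w$, so $\Lop_A^t\one(w)\le e^{t+1}$. But $\Lop_A^t\one(111\dots)\ge2^{-t}e^{2t}$. Hence $D_t(A)$ grows linearly, and Lemma \ref{lemm:distortion} concludes. \qed

\subsection{Two maps of the torus}

Fix $\delta=1/20$ and a small $r>0$, with $r^2\le\delta/2$. Consider the $6$-to-$1$ covering
\[T(x,y)=\big(F(x),\,f(y)+a(x)\big),\]
where:
\begin{itemize}
\item $F$ is smooth of degree $3$ and fixes $1/2$, with $F(x)=x+x^3$ for $|x|\le2r$ and $F'>1$ away from $0$;
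\item $f$ is smooth of degree $2$, with $f(y)=y$ on $I=[-2\delta,2\delta]$ and $f'>1$ outside $I$;
\item $a$ is smooth away from $0$, equals $1/2$ near $1/2$, and $a(x)=x^2\sigma(|x|)$ for $|x|\le2r$.
\end{itemize}
The \emph{first map} has $\sigma=1$ and is $C^\infty$. The \emph{second map} has $\sigma(u)=(\log\frac1u)^{-1/2}$ and is $C^2$.

The derivative is triangular with diagonal entries at least $1$, so $\max\Delta_t=O(t)$. Over a neighborhood of $x=1/2$ the fiber map is $f+1/2$. Its square is uniformly expanding, because $I+1/2$ is disjoint from $I$. In particular there is a repelling fixed point over $1/2$. Moreover:

\begin{itemize}
\item[(E)] For each $\eta>0$ there is $n(\eta)$ with the following property. Given $x'\in\TT$ and an arc $X$ of length at least $\eta$, there is $x\in X$ such that $T^{n(\eta)}(\{x\}\times Y)=\{x'\}\times\TT$ for every arc $Y$ of length at least $\eta$.
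\end{itemize}
Indeed $F$ is exact, so we can choose a backward orbit from $x'$ to $X$ that spends a long time near $1/2$. Vertical arcs are never shortened, and they are stretched during that time. Property (E) shows that $T$ is exact.

\begin{rema}\label{rema:segment}
If $F$ is replaced by $x\mapsto3x$, the map is still exact with a repelling fixed point, and now $\Delta_t$ is bounded. So Corollary \ref{coro:bounded} applies. Yet $\{0\}\times I$ is fixed pointwise, so the map is not expansive, and every potential that is flat for the coupling by path lifting is constant on this segment.
\end{rema}

\begin{prop}\label{prop:ball}
Let $\gamma=0$ for the first map, with $\|\cdot\|_0$ the uniform norm, and let $\gamma\in(0,1]$ for the second map. There is a smooth $A_0$ such that $D_t(A)$ is unbounded whenever $\|A-A_0\|_\gamma\le1$.
\end{prop}

\begin{proof}
Let $K=[-r,r]\times[-\delta,\delta]$ and $z_*=(1/2,0)$. Consider a forward orbit segment $z_j=(x_j,y_j)$ ending at $z_*$; note that $x_j\neq0$. Take a maximal run of $\ell\ge1$ consecutive points in $K$, and let $\ell'\ge1$ be the number of consecutive points outside $K$ that follow it in the segment.

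\step{1}{a run is followed by a long time outside $K$}
We claim that
\begin{equation}\label{eq:run}
2\sum_{\text{run}}|x_j|^\gamma+2\log(1+\ell)\le C_*\ell'
\end{equation}
for a constant $C_*$ depending only on the map and $\gamma$. Let $\xi_0$ be the value of $|x|$ at the first point of the run, and $\xi$ its value at the first point after the run.

During the run, $|x_{j+1}|=|x_j|+|x_j|^3$. Comparison with the integral of $u^{\gamma-3}$ gives $\sum|x_j|^\gamma\le C\xi_0^{\gamma-2}$. Likewise $\ell\le C\xi_0^{-2}$. So the left side of \eqref{eq:run} is at most $C\xi_0^{\gamma-2}$.

Also $y_{j+1}=y_j+a(x_j)$ during the run, whence $\sum a(x_j)\le1$. Therefore
\[\log(\xi/\xi_0)\le\sum x_j^2\le1/\sigma(\xi_0).\]
For both maps, with their respective $\gamma$, this implies $\xi_0^{\gamma-2}\le C\xi^{-2}$.

It remains to see that $\ell'\ge c\xi^{-2}$. This is trivial if $\xi>r/2$. Otherwise the run ended because $y$ entered $(\delta,\delta+r^2]$. During the next $\lfloor\delta\xi^{-2}/8\rfloor$ steps we then have $|x|\le2\xi$ and $y\in(\delta,2\delta]$. So the orbit stays outside $K$ and does not reach $z_*$. This proves \eqref{eq:run}.

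\step{2}{summing over backward orbits}
Let $A_0(x,y)=s\psi_1(x)\psi_2(y)$ be supported in $K$, where the $\psi_i$ are smooth with values in $[0,1]$ and $\psi_i(0)=1$. Suppose $\|A-A_0\|_\gamma\le1$ and put $M=\max_{|y|\le\delta}A(0,y)\ge s-1$. Then $A\le M+2|x|^\gamma$ on $K$, and $A\le M-(s-2)$ outside $K$.

By \eqref{eq:run}, a segment ending at $z_*$ with $n$ points outside $K$ satisfies
\[\exp\sum_j\big(A(z_j)-M\big)\le e^{-(s-2-C_*)n}\prod_{\text{runs}}(1+\ell)^{-2}.\]
Since $T$ is injective on $K$, the segment is determined backward by the lengths of its runs and by at most $6$ choices for each point outside $K$. Hence, for large $s$,
\[\sum_te^{-tM}\Lop_A^t\one(z_*)\le C\sum_{n\ge1}\Big(6e^{-(s-2-C_*)}\sum_{\ell\ge0}(1+\ell)^{-2}\Big)^n<\infty .\]
On the other hand $\Lop_A^t\one\ge e^{tM}$ at a fixed point $(0,y)$ where $A=M$. So $D_t(A)\to\infty$.
\end{proof}

With Lemma \ref{lemm:distortion}, this proves Theorem \ref{theo:counter}(ii) and the negative part of (iii). The second map satisfies (a) and (b). By Theorem \ref{theo:uniform}, the next proposition completes the proof of (iii).

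\begin{prop}
For the second map, $D_t(A)=o(t)$ for every continuous $A$.
\end{prop}

\begin{proof}
Join two points by a path whose projection is an arc $X_0$ of the base, and pair their backward orbits by lifting. Let $X_j$ be the successive lifts of $X_0$. As $F',f'\ge1$, the horizontal distance does not increase. The vertical distance grows in $t$ steps by at most the \emph{drift} $\sum_{j=1}^t\osc_{X_j}a$.

Put $w(x)=\max(1,r/|x|)$. For $0<|x|<r$ we have
\[w(Fx)F'(x)-w(x)\ge\frac{2r|x|}{1+x^2},\]
and for $|x|\ge r$ the left side is at least a positive constant. Since $|a'(x)|\le C|x|$, we obtain $w(Fx)F'(x)\ge w(x)+c|a'(x)|$ for all $x\neq0$. So $F$ does not decrease $w$-length. By telescoping, the drift is at most $C\int_{X_0}w$, for all $t$.

Fix a small $\eta>0$, let $t$ be large, and put $\xi=(\eta t)^{-1/2}$. Let $z=(x,y)$ and $z'$ be any two points. Set $\hat x=x$ if $|x|\ge\xi$, and $\hat x=\xi$ otherwise.

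In the second case, consider the arc from $x$ to $\hat x$. Its lifts by the branch fixing $0$ remain in $[-\xi,\xi]$, and contribute at most $ta(\xi)=\sigma(\xi)/\eta$ to the drift. The first lift by another branch has length at most $2\xi$ and is far from $0$, so it contributes $O(\xi)$ together with all later lifts. This drift thus tends to $0$ as $t\to\infty$.

Let $X$ be an arc of $w$-length $\eta$ with endpoint $\hat x$. While $|x|<r/2$, the quantity $x^{-2}$ decreases by at least $1$ at each step. So $|F^{n_0}\hat x|\ge r/2$ for some $n_0\le\eta t$. The arc $F^{n_0}X$ has $w$-length at least $\eta$, hence ordinary length at least $\eta/4$. By (E) there is $z''\in X\times[y,y+\eta]$ with $T^nz''=z'$, where $n=n_0+n(\eta/4)$.

For large $t$, the paired backward orbits of $z$ and $z''$ stay within $C\eta$ of each other for $t$ steps. If $\omega$ is the modulus of continuity of $A$, then
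\[\big(6e^{\|A\|_\infty}\big)^n\Lop_A^t\one(z')\ge\Lop_A^{t+n}\one(z')\ge e^{-n\|A\|_\infty}e^{-t\omega(C\eta)}\Lop_A^t\one(z).\]
Therefore $\limsup D_t(A)/t\le\omega(C\eta)+\eta(2\|A\|_\infty+\log6)$, and we let $\eta\to0$.
\end{proof}

\end{document}
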